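# NO₂ Gas Sorption Limits of Ge₃₃Se₆₇ Films Using an Exact Isotherm for Disordered, Interacting Sites

Claude

*Autonomous unpublished manuscript*

**Abstract**

An exact description of equilibrium gas sorption in a disordered film is derived and applied to published quartz crystal microbalance (QCM) data for NO₂ in Ge₃₃Se₆₇. The film is treated as a set of voids with arbitrary binding energies, arbitrary interactions inside each void and bounded pair couplings between voids. Its isotherm is proved to be a positive mixture of Hill isotherms with one explicit exponent, which does not depend on the disorder, geometry or size of the film. For attractive couplings this exponent is the smallest possible. The result extends the Stieltjes theory of Sips to interacting molecules without a mean-field approximation. For independent single-molecule sites and a tolerance of ±1 Hz, the film that sorbed 6.8 ng at 5000 ppm has a capacity of at least 10.1 ng, binds at most 0.13 ng irreversibly, and gives a 0.2 Hz response at 13 ppm. Corresponding bounds are proved for interacting sites and for voids holding dimers. No new measurements are reported.

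## I. INTRODUCTION

Monitoring of NO₂ at room temperature requires a coating that takes up a measurable amount of the gas and releases it again. Ge–Se glasses have been examined for this purpose by QCM. Georgieva *et al.* [1] found that a 200 nm Ge₃₃Se₆₇ film sorbs 6.8 ng at 5000 ppm. They inferred complete reversibility from spectroscopy and an extrapolated 10 minute purge. A Ge₂₀Se₈₀ film sorbs 11.4 ng, but irreversibly [2]. For the reversible composition, the measurements leave open the capacity, the amount that could remain permanently bound, and the response below 100 ppm.

These quantities lie outside the measured range, so one must know which isotherms a glass can have. Sips [3] showed that independent single-molecule sites give a Stieltjes transform of the site distribution. Interactions are usually added by assuming an arrangement of the sites and an approximate local isotherm [4], such as that of Fowler and Guggenheim [5]. Recent sensor models also adopt a particular Langmuir-like form [6]. Any extrapolation then depends on that choice.

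Less restrictive results come from two other fields. In ligand binding, the Hill slope cannot exceed the number of interacting sites [7], and Hill functions have recently been characterized as the sharpest equilibrium responses [8, 9]. These limits grow with the number of coupled sites and are uninformative for a connected film. In statistical mechanics, size-independent regions free of partition function zeros [10] are known for many lattice and continuum gases [11, 12]. They give analyticity of the isotherm, whereas the bounds sought here require a positive spectrum.

In this work we prove that such a spectrum exists for disordered, interacting films, and we find the best possible kernel. To our knowledge both results are new. We then bound the three open quantities for Ge₃₃Se₆₇.

## II. EXPERIMENTAL DATA AND MODEL

All data are taken from Table 1 of Ref. [1]. With the calibration used there (6.80 ng for 30 Hz), the saturated frequency shifts at 100, 500, 1000, 2500 and 5000 ppm are 2, 6, 13, 21 and 30 Hz. We assume that each is within 1 Hz, the stated resolution, of the equilibrium shift due to NO₂.

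The film contains $L$ voids, and void $i$ holds $\sigma_i\in\{0,\dots,k\}$ molecules. With $N=\sum_i\sigma_i$ and NO₂ fugacity $z$, the partition function and the isotherm are

$$Z(z)=\sum_\sigma z^{N}\prod_i a_i(\sigma_i)\,\exp\Big(\sum_{i<j}\sum_{m=1}^{\sigma_i}\sum_{l=1}^{\sigma_j}J_{ij}^{ml}\Big),\qquad n(z)=\frac{zZ'(z)}{Z(z)}. \tag{1}$$

The weights $a_i(m)\ge0$, with $a_i(0)>0$, are arbitrary and may differ from void to void. They include binding to the selenide or its oxide, local network relaxation, and all interactions within a void, such as N₂O₄ formation. If $k_i\ge1$ is the largest occupancy with nonzero weight, the capacity is $M=\sum_i k_i$.

The couplings $J_{ij}^{ml}=J_{ji}^{lm}$ are in units of $k_BT$ and are positive for attraction. Every finite pair energy depending on two occupancies has this form, up to terms absorbed in the $a_i$. A film belongs to the class $(k,g_a,g_r)$ if, for all $i$ and $m$,

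$$\sum_{j\ne i}\sum_{l}\max(J_{ij}^{ml},0)\le\frac{4g_a}{k},\qquad \sum_{j\ne i}\sum_{l}\max(-J_{ij}^{ml},0)\le\frac{4g_r}{k}. \tag{2}$$

We assume $g_a+g_r<1$ throughout. The normalization makes $g_a=1$ the mean-field condensation point.

## III. RESULTS

*Form of the isotherm.* Call an angle $\alpha\in(0,\pi/2)$ admissible if $(g_a+g_r)\tan\alpha\le\alpha$. Since $\tan\alpha/\alpha$ increases from 1, these angles form a nonempty interval starting at 0. Define

$$\Phi=\sup_{\alpha\ \text{admissible}}(\alpha-g_a\tan\alpha),\qquad h=\frac{\pi k}{2\Phi}. \tag{3}$$

**Theorem 1.**

(a) For every film of the class $(k,g_a,g_r)$ there is a unique positive measure $\nu$ on $(0,\infty)$, of total mass $M$, such that

$$n(z)=\int\frac{z^h}{z^h+t}\,d\nu(t)\qquad\text{for all } z>0. \tag{4}$$

The same holds for every larger exponent.

(b) Suppose that $g_a+g_r\le\sqrt{g_a/(1-g_a)}\,\arccos\sqrt{g_a}$, which is always true when $g_r=0$. Then

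$$h=\frac{\pi k}{2\left[\arccos\sqrt{g_a}-\sqrt{g_a(1-g_a)}\right]}, \tag{5}$$

and no smaller exponent is valid for the whole class.

(c) For uncoupled voids $h=k$. Conversely, every finite mixture (4) with exponent $k$ is a pointwise limit of constant multiples of isotherms of such films.

*Proof of (a).* We allow complex $z$ and remove one void at a time, in the spirit of the recursions of Weitz [13] and of Michelen and Perkins [12]. Our induction tracks the sign of the imaginary part of each occupancy as well as its size.

Let $p_{il}$ be the sum of the terms of $Z$ with $\sigma_i\ge l$, divided by $Z$. Thus $n=\sum_i\sum_{l=1}^k p_{il}$. Fix an admissible $\alpha$ and any $z\neq0$ with argument

$$\theta=\frac2k(\alpha-g_a\tan\alpha).$$

We claim that every film of the class satisfies

$$Z(z)\ne0,\qquad 0\le\operatorname{Im}p_{il}\le\tfrac12\tan\alpha\quad\text{for all } i,l. \tag{6}$$

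For $L=0$ we have $Z=1$. Assume (6) for all films with $L-1$ voids, and choose a void $i$ in a film with $L$ voids. For $0\le\tau\le k$, form a reduced film by deleting void $i$ and multiplying each remaining weight $a_j(\sigma_j)$ by

$$\exp\Big(\sum_{m=1}^k\kappa_m(\tau)\sum_{l=1}^{\sigma_j}J_{ij}^{ml}\Big),\qquad \kappa_m(\tau)=\min\{1,\max\{0,\tau-m+1\}\}.$$

These factors are real and positive, so the reduced film stays in the class and obeys (6). Denote its partition function by $Z_\tau$. Then

$$Z=\sum_{m=0}^k w_m,\qquad w_m=a_i(m)\,z^mZ_m .$$

Let $\varphi(\tau)=\theta\tau+\arg Z_\tau$, with the argument chosen continuously. For $m-1<\tau<m$, differentiation of $\ln Z_\tau$ gives

$$\varphi'(\tau)=\theta+\sum_{j\neq i}\sum_l J_{ij}^{ml}\operatorname{Im}p_{jl}^{(\tau)}.$$

By (2), the induction hypothesis and admissibility,

$$0\le\theta-\frac{2g_r}{k}\tan\alpha\le\varphi'(\tau)\le\theta+\frac{2g_a}{k}\tan\alpha=\frac{2\alpha}{k}.$$

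The nonzero $w_m$ therefore have nondecreasing arguments that span at most $2\alpha<\pi$. They lie in an open half-plane and $w_0\ne0$, so $Z\ne0$.

For the same reason, $\sum_{m<l}w_m$ is nonzero with argument in $[\varphi(0),\varphi(l-1)]$. The sum $\sum_{m\ge l}w_m$ either vanishes, giving $p_{il}=0$, or has argument in $[\varphi(l),\varphi(k)]$. In the latter case the ratio of the second sum to the first is $\rho e^{\mathrm i\gamma}$, with $\rho>0$ and $0\le\gamma\le2\alpha$. Hence

$$\operatorname{Im}p_{il}=\operatorname{Im}\frac{\rho e^{\mathrm i\gamma}}{1+\rho e^{\mathrm i\gamma}}=\frac{\sin\gamma}{\rho+\rho^{-1}+2\cos\gamma}\in\Big[0,\tfrac12\tan\tfrac\gamma2\Big].$$

This proves (6).

As $\alpha$ varies, $\theta$ takes every value in $(0,\pi/h)$. The polynomial $Z$ has real coefficients and is positive for $z>0$. Thus $n$ is analytic for $|\arg z|<\pi/h$, with $\operatorname{Im}n\ge0$ in the upper half of this sector. Consequently $x\mapsto n(x^{1/h})$ is analytic off $(-\infty,0]$, nonnegative on $(0,\infty)$, and has nonnegative imaginary part in the upper half-plane.

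Every function with these three properties is uniquely of the form $\beta_0+\beta_1x+\int x(x+t)^{-1}d\nu(t)$, with $\beta_0,\beta_1\ge0$ and $\nu$ a positive measure on $(0,\infty)$ [14, Theorem 6.2]. The limits $n(0)=0$ and $n(\infty)=M$ give $\beta_0=\beta_1=0$ and total mass $M$. A larger exponent only narrows the sector used. ∎

*Proof of (b).* Write $g=g_a$. For $g>0$, the function $\alpha-g\tan\alpha$ is largest at $\alpha=\arccos\sqrt g$, and the hypothesis says that this angle is admissible. When $g_r=0$ the hypothesis reduces to $\sin\alpha\cos\alpha\le\alpha$. For $g_a=g_r=0$ we have $\Phi=\pi/2$. This gives (5).

For optimality, take $L$ voids that are either empty or full, with

$$a_i(0)=1,\qquad a_i(k)=e^{2g/L-2g},\qquad J_{ij}^{ml}=\frac{4g}{k^2L}.$$

This film satisfies (2). Put $u=k\ln z$. The probability of $S$ full voids is proportional to $\binom LS\exp[uS+2g(S-L/2)^2/L]$.

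Write $S=L(1+\mu)/2$. By Stirling's formula the logarithm of this weight is $L[H(\mu)+u\mu/2+g\mu^2/2]+O(\ln L)$ plus a constant, where $H'=-\operatorname{artanh}$. The bracket is strictly concave because $g<1$. For real $u$, the mean $\mu_L(u)=2n/(kL)-1$ therefore converges to its maximizer $\mu(u)$, which is odd in $u$ and solves

$$1+\mu=(1-\mu)\,e^{u+2g\mu}. \tag{7}$$

Suppose that (4) holds for all these films with an exponent $h'$. Each $\mu_L$ is then an average of the functions $\tanh[(h'u/k-\ln t)/2]$. These are analytic in the strip $|\operatorname{Im}u|<\pi k/h'$ and bounded on its compact subsets, uniformly in $t$. By Vitali's theorem $\mu$ extends analytically to the strip, where (7) still holds.

Since $\mu$ is odd and real on the real axis, $\mu(\mathrm iv)=\mathrm iy(v)$ with $y$ real. Equation (7), continuity and $y(0)=0$ give

$$v=2\arctan y-2gy\qquad(0\le v<\pi k/h').$$

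Here $y$ cannot vanish for $v>0$, and $y'(0)=1/(2-2g)>0$, so $y>0$. Setting $y=\tan\alpha$ shows that $v\le2\Phi$. Therefore $\pi k/h'\le2\Phi$, that is, $h'\ge h$. ∎

*Proof of (c).* An uncoupled void with $a(0)=1$, $a(k)=1/t$ and no other states has the isotherm $kz^k/(z^k+t)$. It suffices to approximate $\nu$ weakly by measures with finitely many equal atoms. ∎

*Steepness of the isotherm.* When only two concentrations are compared, a smaller exponent is available. The following estimate, of Dobrushin type [15], extends the classical Hill bound [7] to the same films.

**Theorem 2.** For every film of the class $(k,g_a,g_r)$ and every $z>0$,

$$\frac{dn}{d\ln z}\le s\,n\Big(1-\frac nM\Big),\qquad s=\frac{k}{1-g_a}, \tag{8}$$

and $s$ cannot be reduced.

*Proof.* Put $\Lambda=1/(1-g_a)$. Let $F_i(\tau)=\tau+\langle N'\rangle_\tau$, where $N'$ counts the molecules in the reduced film. Then $F_i(m)$ is the mean of $N$ given $\sigma_i=m$. We show by induction on $L$ that $0\le F_i(m)-F_i(m-1)\le\Lambda$. For $m-1<\tau<m$,

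$$F_i'(\tau)=1+\sum_{j\ne i}\sum_lJ_{ij}^{ml}\operatorname{Cov}_\tau(\mathbf 1_{\sigma_j\ge l},N').$$

For $L=1$ the sum is empty. Otherwise each covariance equals $p_{jl}(1-p_{jl})$ times the difference between the means of $N'$ given $\sigma_j\ge l$ and given $\sigma_j<l$. By induction it lies in $[0,k\Lambda/4]$. Hence

$$0\le1-g_r\Lambda\le F_i'\le1+g_a\Lambda=\Lambda,$$

which completes the induction.

With $\sigma_i'$ an independent copy of $\sigma_i$ and $n_i=\langle\sigma_i\rangle$,

$$\operatorname{Cov}(\sigma_i,N)=\tfrac12\big\langle(\sigma_i-\sigma_i')\,(F_i(\sigma_i)-F_i(\sigma_i'))\big\rangle\le\Lambda\operatorname{Var}\sigma_i\le k\Lambda\Big(n_i-\frac{n_i^2}{k_i}\Big).$$

The last step uses $\sigma_i^2\le k_i\sigma_i$. Summation gives (8), since $dn/d\ln z=\operatorname{Var}N$ and $\sum n_i^2/k_i\ge n^2/M$.

Equation (8) bounds the slope of $\ln[n/(M-n)]$ against $\ln z$ by $s$, and such a bound passes to pointwise limits. The limit (7) has slope exactly $k/(1-g_a)$ at $u=0$. ∎

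*Bounds from measured points.* We now measure uptake by the frequency shift $f$. We also allow an irreversibly bound amount $A\ge0$, which fills at any exposure and remains as $z\to0$. It adds an atom at $t=0$ to (4) and is counted in $M$. It preserves (8), because it increases $n/M$ and leaves $M-n$ unchanged.

Gas-phase dimerization needs no correction. For ideal gases the nominal concentration is $c=z(1+2Kz)$ with $K\ge0$. The inverse function has $0<\arg z\le\arg c$ in the upper half-plane, and $d\ln z/d\ln c\le1$ on the positive axis. Hence (4) and (8) hold with $c$ in place of $z$.

For $c_1<c_2$ and $r=(c_2/c_1)^s$, integration of (8) gives

$$\frac1M\le\frac{1}{r-1}\Big(\frac r{f_2}-\frac1{f_1}\Big),\qquad f_1\ge\frac{f_2}{r}. \tag{9}$$

To use more points, regard $f$ as a function of $x=(c/1000\ \text{ppm})^h$. Theorem 1 makes the Chebyshev–Markov method [16] applicable. For $p$ positive nodes let

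$$D_p[F]=\sum_{i=1}^p \frac{F(x_i)}{\prod_{j\ne i}(x_i-x_j)}$$

be the divided difference. Its coefficients alternate in sign and are positive at the largest node. For any real $b$ and any real monic quadratic $q$,

$$D_3[(x+b)^2f/x]\ge0,\qquad D_4[(x+b)^2f]\ge0,\qquad D_5[q^2f]\le M. \tag{10}$$

To check this, take $f=x/(x+t)$ and write $\Pi=\prod_i(x_i+t)$. Polynomial division and $D_p[1/(x+t)]=(-1)^{p-1}/\Pi$ give the three values

$$\frac{(b-t)^2}{\Pi},\qquad \frac{t(b-t)^2}{\Pi},\qquad 1-\frac{t\,q(-t)^2}{\Pi}.$$

Integration against $\nu$ proves (10).

*NO₂ capacity of Ge₃₃Se₆₇.* We consider the four classes of Table 1. In class I, Eq. (9) with $f\le7$ Hz at 500 ppm and $f\ge29$ Hz at 5000 ppm gives

$$M\ge1827/41\ \text{Hz}=44.56\ \text{Hz}=10.1\ \text{ng}.$$

The Langmuir curve $W(x)=1827x/(41x+110)$ takes the values 1.60, 7, 12.10, 21.49 and 29 Hz at the five concentrations. It fits the data, so the bound is optimal. By Theorem 2 the bound is unchanged by purely repulsive couplings with $g_r<1$.

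The same two points give $M\ge43.9$ Hz in class II. In class III, the limits of 22 Hz at 2500 ppm and 29 Hz at 5000 ppm give $M\ge38.5$ Hz.

In class IV the nodes are $x=0.01,\ 0.25,\ 1,\ 6.25,\ 25$. Take $q=(x+0.17)(x+5.56)$ in (10). The least favorable shifts are 1, 7, 12, 22 and 29 Hz, so

$$M\ge0.027-1.559+7.556-34.316+61.648>33.35\ \text{Hz}.$$

The mixture $0.48+9.5x/(x+0.18)+23.45x/(x+5.7)$ takes the values 1.02, 6.99, 12.03, 21.98 and 29.01 Hz and has capacity 33.43 Hz. By Theorem 1(c), the bound is within 0.1 Hz of optimal.

*Irreversibly bound NO₂.* Let $U(x)$ be the fractional linear function equal to 7, 12 and 22 Hz at 500, 1000 and 2500 ppm, and let $-b$ be its pole. Add a fourth node $x_0$ below 500 ppm. Since $(x+b)^2U$ is quadratic, Eq. (10) gives $D_4[(x+b)^2(f-U)]\ge0$.

The three measured nodes contribute nonpositive terms, and the coefficient at $x_0$ is negative. Therefore $f(x_0)\le U(x_0)$, and $A\le U(0)$. In class I,

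$$U(x)=\frac{52x+2}{x+3.5},\qquad A\le\tfrac47\ \text{Hz}=0.13\ \text{ng}.$$

This is less than 2% of the reported uptake. The bound is optimal, because $U$ is a constant plus a Langmuir curve and also fits the other two points (2 and 30.82 Hz).

In class II we use the exponent 1.15. The three nodes become 0.4506, 1 and 2.8683, and $U\approx7+(x-0.4506)/(0.08241+0.02746x)$. This gives $A\le1.54$ Hz. For classes III and IV we record only the bound of 3 Hz that follows from monotonicity.

*Response at low concentration.* Ref. [1] states that 0.2 Hz can be resolved with a longer counting time. In class I, let $V(x)=49.5x/(x+3.125)$, which equals 12 Hz at 1000 ppm and 22 Hz at 2500 ppm. Apply the first inequality of (10) to $f-V$, with $b=3.125$ and nodes $x_0<1<2.5$. The same sign argument gives

$$f\ge V\qquad\text{below 1000 ppm}.$$

This is optimal, since $V$ fits the remaining points (1.53, 6.83 and 30.46 Hz). As $V(0.013)=0.205$, a clean film has an equilibrium shift above 0.2 Hz at 13 ppm.

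The other entries of Table 1 follow from the second inequality of (9). Class II uses $f\ge12$ Hz at 1000 ppm, and classes III and IV use $f\ge1$ Hz at 100 ppm.

## IV. DISCUSSIONS

The theory of Sips [3] is the case $k=1$, $g_a=g_r=0$ of Theorem 1. Interactions within the limits (2) preserve its structure after the single substitution $c\to c^h$. Inversion and bounding methods developed for independent sites can therefore be used without knowing how the voids are arranged. The angle in Eq. (5) is the mean-field Yang–Lee edge [17], and (7) is the Fowler–Guggenheim isotherm [5]. What is proved here is that no disorder or geometry requires a larger exponent than that uniform system. The exponent diverges as $g_a\to1$, so the restriction on attraction cannot be dropped. We have not determined the optimal exponent when repulsion exceeds the range of part (b).

The measure $\nu$ is an effective spectrum, and it need not be the distribution of binding energies when molecules interact. By part (c), any set of uncoupled voids can be imitated by voids that fill in one step. One isotherm thus cannot determine the filling mechanism, although it does bound the capacity.

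The data do not decide among the classes of Table 1. If 6.8 ng is spread evenly through the films on both electrodes, the molecules are about 4 nm apart. This makes weak coupling plausible but does not exclude clustering. The capacity exceeds the reported uptake in all four classes.

The main experimental uncertainty is the tolerance. A separate run in Ref. [1] gave 10 Hz at 1000 ppm, against 13 Hz in the series used here. A tolerance of ±2 Hz accommodates both runs and requires $f\le12$ Hz at 1000 ppm and $f\ge28$ Hz at 5000 ppm. Equation (9) then still gives $M\ge42$ Hz, or 9.5 ng, in class I. The bounds on $A$ are more sensitive, and we claim them only at ±1 Hz.

The numbers in Table 1 are deductions about the existing film. They are not a measured performance record, and they say nothing about response time. They can, however, be tested. Applying the first inequality of (10) to $f-W$, with $b=110/41$ and nodes 0.5, 5 and 10, gives $f(10)\ge W(10)>35.1$ Hz. Class I therefore requires at least 7.9 ng in the undiluted 10,000 ppm gas of Ref. [1].

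## CONCLUSIONS

The isotherm of a disordered film with the bounded pair couplings (2) is exactly a positive mixture of Hill isotherms. The exponent depends only on the maximum void occupancy and the coupling strength, and it is optimal for all attractive couplings below the mean-field condensation point. For Ge₃₃Se₆₇ with independent single-molecule sites, the published data imply a capacity of at least 10.1 ng, an irreversible share below 2% of the measured uptake, and a resolvable equilibrium response at 13 ppm. Weaker bounds of the same kind hold when the molecules interact or dimerize.

**References**

[1] V. Georgieva, M. Mitkova, P. Chen, D. Tenne, K. Wolf, V. Gadjanova, arXiv:1204.0444 (2012).

[2] P. Chen, M. Mitkova, D.A. Tenne, K. Wolf, V. Georgieva, L. Vergov, arXiv:1205.6441 (2012).

[3] R. Sips, J. Chem. Phys. 16 (1948) 490.

[4] W. Rudziński, D.H. Everett, *Adsorption of Gases on Heterogeneous Surfaces*, Academic Press, 1992.

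[5] R.H. Fowler, E.A. Guggenheim, *Statistical Thermodynamics*, Cambridge University Press, 1939.

[6] Z. Geng, M. Ziegler, F. Schwierz, arXiv:2609.03108 (2026).

[7] J. Wyman, S.J. Gill, *Binding and Linkage*, University Science Books, 1990.

[8] R. Martinez-Corral, K.-M. Nam, A.H. DePace, J. Gunawardena, Proc. Natl. Acad. Sci. USA 121 (2024) e2318329121.

[9] M. Stephan, arXiv:2606.11426 (2026).

[10] C.N. Yang, T.D. Lee, Phys. Rev. 87 (1952) 404.

[11] A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016; H. Peters, G. Regts, J. London Math. Soc. 101 (2020) 765.

[12] M. Michelen, W. Perkins, arXiv:2008.00972 (2020).

[13] D. Weitz, Proc. 38th ACM Symposium on Theory of Computing (2006) 140.

[14] R.L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.

[15] R.L. Dobrushin, Theory Probab. Appl. 13 (1968) 197.

[16] M.G. Krein, A.A. Nudelman, *The Markov Moment Problem and Extremal Problems*, American Mathematical Society, 1977.

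[17] J. Cardy, arXiv:2305.13288 (2023).

**Table 1.** Bounds for the 200 nm Ge₃₃Se₆₇ film of Ref. [1], for equilibrium data with a tolerance of ±1 Hz.

| Class | $(k,g_a,g_r)$ | $h$ | $s$ | Capacity (ng) | Irreversible mass (ng) | Concentration giving 0.2 Hz (ppm) |
|---|---|---|---|---|---|---|
| I. Independent sites | (1, 0, 0) | 1 | 1 | ≥ 10.1 | ≤ 0.13 | ≤ 13 |
| II. Weak coupling | (1, 0.01, 0.13) | 1.146 | 1/0.99 | ≥ 9.9 | ≤ 0.35 | ≤ 18 |
| III. Moderate coupling | (1, 0.16, 0.34) | 1.982 | 1/0.84 | ≥ 8.7 | ≤ 0.68 | ≤ 26 |
| IV. Uncoupled voids holding up to two molecules | (2, 0, 0) | 2 | 2 | ≥ 7.5 | ≤ 0.68 | ≤ 45 |
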